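\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Cons}[equation]{Consequences}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\p}{\mathfrak p}
\newcommand{\us}{\underline{\mathfrak s}}
\newcommand{\pI}{\mathfrak p_{\mathcal I}}
\newcommand{\pJ}{\mathfrak p_{\mathcal J}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{{\hat{\mathcal R}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RStd}{RStd}
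\DeclareMathOperator{\supp}{supp}

\begin{document}
\parindent=0pt
\parskip=4pt

\title{$U_n(q)$ acting on subspaces:\\ a short proof of a theorem of Dipper and Guo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the lower unitriangular group $U=U_n(q)$ act on the $m$-dimensional subspaces of $\F_q^n$. Dipper and Guo identified each irreducible summand of the resulting permutation module as a distinguished constituent of an Andr\'e--Yan supercharacter. We give a short, self-contained proof of their theorem for all $n$, $m$ and $q$. It consists in applying an idempotent to a coordinate subspace and comparing two dimensions.
\end{abstract}

\section{Introduction}

The unipotent Specht modules of $GL_n(q)$ were constructed by James \cite{james} as submodules of the permutation modules $M(\lambda)$ on flags in $\F_q^n$. For $\lambda=(n-m,m)$ these flags are just the subspaces of dimension $m$. In that case standard bases of the Specht modules were obtained in \cite{dj,bdjl}, and Guo \cite{guo} explained them by restricting $M(\lambda)$ to the lower unitriangular group $U=U_n(q)$. Bases for arbitrary $\lambda$ have recently been constructed by Andrews \cite{andrews2}, using the mirabolic subgroup.

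Let $\lambda=(n-m,m)$. As a $\C U$-module, $M(\lambda)$ is a direct sum of components $M_\s$, one for each row standard $\lambda$-tableau $\s$. Each $M_\s$ has a Fourier basis on which a subgroup $U_K$ of $U$ acts monomially, and so splits into orbit modules $\C\cO_A^J$ for $U_K$. They are labelled by verges $A$, which are matrices with at most one nonzero entry in any row or column. Verges also label the right ideals $[A]\C U$ affording the supercharacters of Andr\'e \cite{andre} and Yan \cite{yan}. The main theorem of Dipper and Guo \cite[8.17]{dg} links the two families. It says that $\C\cO_A^J$ is an irreducible $\C U$-module, isomorphic to the unique constituent of $[A]\C U$ belonging to a certain linear character $\psi_A$ of a pattern subgroup $U_\hR$, and that every completely hook disconnected verge occurs in this way.

The proof in \cite{dg}, which is the only one known to us, has three main ingredients. From \cite[2.6.2, 3.1.30]{guo} it takes that $\C\cO_A^J$ is invariant under all of $U$ and that its isomorphism type is independent of $\s$. From the study of endomorphism rings of supercharacter modules in \cite{mindim} it takes that $\psi_A$ induces irreducibly to $U$. Finally it shows that a certain vector $\hat e_A\in\C\cO_A^J$ affords $\psi_A$, by treating five families of root subgroups in turn. The last family does not act monomially and requires a calculation with echelon forms.

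The purpose of this paper is to give a proof which needs none of the three. Let $W$ be the coordinate subspace generating $M_\s$, and let $\epsilon_A\in\C U_\hR$ be the idempotent of $\psi_A$. The vector $W\epsilon_A$ affords $\psi_A$ by construction, and we shall see that
\[
\Ind_{U_\hR}^U\psi_A\;\twoheadrightarrow\;W\epsilon_A\C U\;\supseteq\;\C\cO_A^J
\qquad\text{and}\qquad |\cO_A^J|\geqslant[U:U_\hR].
\]
So the epimorphism is bijective and the inclusion is an equality. The $U$-invariance of the orbit module, its independence of $\s$ and the irreducibility of the induced module all follow at once. Apart from linear algebra, only the rudiments of representation theory are used.

The objects in this argument are not new. The Fourier basis and its monomial action come from \cite{dj,guo}, and the orbit sizes were computed in \cite{guo}. The pair $(U_\hR,\psi_A)$ comes from \cite{mindim}. For the analogous subgroups of general algebra groups see \cite[Section 2.3]{marberg} and the references there, and for the related coadjoint orbits see Panov \cite{panov}. The plan of mapping the induced module onto the orbit module is that of \cite{dg}, and $W\epsilon_A$ turns out to be a multiple of $\hat e_A$. Applying a character sum over a unipotent subgroup to a flag is the usual way to generate a unipotent Specht module \cite{james,andrews1}. What we add is the use of this device here, the comparison of dimensions, and a description of $\hR$ by a single inequality.

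In section 2 we introduce $\hR$, $\psi_A$ and $[A]$, and in section 3 the orbit modules, keeping to the notation of \cite{dg}. Section 4 contains the proof of the theorem. In section 5 we deduce the decomposition of $M(\lambda)$ into irreducible $\C U$-modules.

\section{Verges and their pattern subgroups}

Modules are right modules, $E$ is the $n\times n$ identity matrix and $X^t$ is the transpose of $X$. Let $\Phi^-=\{(i,j)\mid 1\leqslant j<i\leqslant n\}$. For $Q\subseteq\Phi^-$ let $V_Q$ be the space of $n\times n$-matrices over $\F_q$ with support in $Q$, and let $\pi_Q$ be the map replacing all entries outside $Q$ by zero. We call $Q$ {\bf closed} if it is a transitive relation. In that case $U_Q=E+V_Q$ is a group of order $q^{|Q|}$, a {\bf pattern subgroup} of $U=U_{\Phi^-}$.

Fix a nontrivial character $\theta:(\F_q,+)\to\C^*$. For $B\in V_{\Phi^-}$ and any $n\times n$-matrix $X$ put $\chi_B(X)=\theta(\sum_{i,j}B_{ij}X_{ij})$. Then $\chi_B(u)=\chi_B(u-E)$ for $u\in U$, and the $\chi_B$ with $B\in V_Q$ restrict to the distinct linear characters of $(V_Q,+)$. Since $\sum B_{ij}X_{ij}$ is the trace of $B^tX$, we have
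\begin{equation}\label{adjoint}
\chi_B(yXx)=\chi_{\pi_Q(y^tBx^t)}(X)\qquad\text{for } x,y\in U,\ X\in V_Q.
\end{equation}
The elements
\[
[B]=|U|^{-1}\sum_{u\in U}\overline{\chi_B(u)}\,u\qquad(B\in V_{\Phi^-})
\]
form a basis of $\C U$. The characters of the right ideals $[B]\C U$ are the {\bf supercharacters} of $U$.

\begin{Defn}\label{verge}
A matrix $A\in V_{\Phi^-}$ is a {\bf verge} if no two positions of $\p=\supp(A)$ share a row or a column. Let $\pI$ and $\pJ$ be the sets of row and of column indices occurring in $\p$. We call $A$ {\bf completely hook disconnected} if $\pI\cap\pJ=\emptyset$. For such $A$ put $\sigma(j)=i$ if $(i,j)\in\p$, and $\sigma(j)=j$ if $j\notin\pJ$, and define
\[
\cR=\{(r,j)\in\Phi^-\mid r\geqslant\sigma(j)\},\qquad
\hR=\{(r,j)\in\Phi^-\mid \sigma(r)\geqslant\sigma(j)\}.
\]
\end{Defn}

Both relations are transitive, and $\p\subseteq\cR\subseteq\hR$ because $\sigma(r)\geqslant r$ for all $r$.

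\begin{Lemma}\label{character}
Let $A$ be a completely hook disconnected verge.
\begin{enumerate}
\item[1)] The restriction $\psi_A$ of $\chi_A$ to $U_\hR$ is a linear character.
\item[2)] $[A]g=\psi_A(g)[A]$ for all $g\in U_\cR$.
\item[3)] The idempotent $\epsilon_A=|U_\hR|^{-1}\sum_{h\in U_\hR}\overline{\psi_A(h)}\,h$ satisfies $[A]\epsilon_A\neq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $(i,j)\in\p$ and $u,g\in U$ we have
\[
(ug)_{ij}=u_{ij}+g_{ij}+\sum_{j<r<i}u_{ir}g_{rj}.
\]
If $u,g\in U_\hR$, a nonzero term of the sum would give $i=\sigma(i)\geqslant\sigma(r)\geqslant\sigma(j)=i$, which is impossible since $\sigma^{-1}(i)=\{i,j\}$. If $u\in U$ and $g\in U_\cR$, then all $g_{rj}$ in the sum are zero. In both cases $\chi_A(ug)=\chi_A(u)\chi_A(g)$, and this gives 1) and 2). By 1), the coefficient of $E$ in $[A]\epsilon_A$ is $|U|^{-1}$.
\end{proof}

\begin{Remark}\label{compare}
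These are the objects of \cite[Section 6]{dg}, where the group algebra of $(V_{\Phi^-},+)$ is identified with $\C U$ as a module by $X\mapsto E+X$. Indeed $\cR$ is the complement in $\Phi^-$ of the hook legs, that is, of the positions strictly above those of $\p$. Moreover $(r,j)\in\hR\setminus\cR$ if and only if there are $(i,j),(s,r)\in\p$ with $j<r<i<s$, which says that $(i,r)$ is a hook intersection (compare \cite[6.5, 8.6]{dg}). The proof above shows that $h\mapsto(h_{ij})_{(i,j)\in\p}$ is a homomorphism from $U_\hR$ onto $\F_q^{|\p|}$, with kernel $U_{\hR^-}$ for $\hR^-=\hR\setminus\p$. So $\psi_A$ is the trivial character of $U_{\hR^-}$, extended to $U_\hR$ by the character $\theta_A:(\alpha_{ij})\mapsto\prod\theta(A_{ij}\alpha_{ij})$ of the quotient.
\end{Remark}

\section{The orbit modules in $M_\s$}

Let $\lambda=(n-m,m)$ with $0\leqslant m\leqslant n$, and let $M(\lambda)$ be the complex permutation module of $GL_n(q)$ on the $m$-dimensional subspaces of the row space $\F_q^n$. A row standard $\lambda$-tableau $\s\in\RStd(\lambda)$ amounts to an $m$-subset $\us$ of $\{1,\dots,n\}$, namely its second row. Let $W=W_\s$ be the subspace spanned by the unit vectors with indices in $\us$, regarded as a basis element of $M(\lambda)$. The {\bf $\s$-component} of $M(\lambda)$ is $M_\s=W\C U$. By the echelon form, the $W_\s$ represent the $U$-orbits on $m$-dimensional subspaces, so
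\begin{equation}\label{components}
\Res^{GL_n(q)}_UM(\lambda)=\bigoplus_{\s\in\RStd(\lambda)}M_\s.
\end{equation}
Fix $\s$ and consider the closed sets
\begin{gather*}
J=J(\s)=\{(i,j)\in\Phi^-\mid i\in\us,\ j\notin\us\},\qquad P=\Phi^-\setminus J,\\
L_1=\{(i,j)\in\Phi^-\mid i,j\notin\us\},\qquad L_2=\{(i,j)\in\Phi^-\mid i,j\in\us\},
\end{gather*}
together with $L=L_1\cup L_2$ and $K=J\cup L$. Divide matrices into blocks according to $\us$ and its complement. One sees that $U_P$ is the stabilizer of $W$ in $U$, that $U_J\cong(V_J,+)$ by $u\mapsto u-E$, and that $U_L=U_{L_1}\times U_{L_2}$ and $U_K=U_J\rtimes U_L$. For every closed $Q\subseteq\Phi^-$ we have, with unique factorization,
\begin{equation}\label{factor}
U_Q=U_{Q\cap P}\,U_{Q\cap J},
\end{equation}
since the two subgroups meet trivially and the product of their orders is $|U_Q|$.

Taking $Q=\Phi^-$ shows that $M_\s$ restricts to the regular module of the abelian group $U_J$, with generator $W$. Hence the vectors
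\[
e_B=q^{-|J|}\sum_{u\in U_J}\overline{\chi_B(u)}\,Wu\qquad(B\in V_J)
\]
form a basis of $M_\s$, and
\begin{equation}\label{weights}
W=\sum_{B\in V_J}e_B,\qquad e_Bu=\chi_B(u)e_B\quad\text{for }u\in U_J.
\end{equation}
These are the lidempotents of \cite{dg}, placed in $M_\s$ as in \cite[7.3(5)]{dg}. An element $g\in U_L$ fixes $W$ and normalizes $U_J$. Substituting $gug^{-1}$ for $u$ and using (\ref{adjoint}), we get $e_Bg=e_{B.g}$, where $B.g=\pi_J(g^tB(g^{-1})^t)$. As $B$ has its nonzero rows in $\us$ and its nonzero columns outside $\us$, this reads
\begin{equation}\label{action}
B.x^{-1}=\pi_J(Bx^t)\quad\text{for }x\in U_{L_1},\qquad B.y=\pi_J(y^tB)\quad\text{for }y\in U_{L_2}.
\end{equation}
Thus $U_K$ acts monomially, with orbits $\cO_B^J=\{e_{B.g}\mid g\in U_L\}$. The span $\C\cO_B^J=e_B\C U_K$ is called an {\bf orbit module}. The next lemma is the familiar argument of Clifford theory.

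\begin{Lemma}\label{clifford}
If $e_B$ has nonzero coefficient in $v\in M_\s$, then $\C\cO_B^J\subseteq v\C U_K$. In particular every orbit module is irreducible for $U_K$.
\end{Lemma}
\begin{proof}
The basis vectors afford distinct characters of $U_J$. So the idempotent of $\C U_J$ belonging to $\chi_B$ takes $v$ to a nonzero multiple of $e_B$.
\end{proof}

\section{$\C\cO_A^J$ as an induced module}

In this section $A\in V_J$ is a verge with support $\p$. Then $\pI\subseteq\us$ and $\pJ\cap\us=\emptyset$. So $A$ is completely hook disconnected, and $\sigma$ fixes every element of $\us$. Definition \ref{verge} now gives
\begin{equation}\label{positions}
J\cap\cR=J\cap\hR,\qquad L_2\subseteq\cR\setminus\p,\qquad \Phi^-\setminus\hR\subseteq J\cup L_1.
\end{equation}
Put $J^0=J\cap\cR$, and let $T$ be the set of all $B\in V_J$ which agree with $A$ on $J^0$. By (\ref{weights}), the $e_B$ with $B\in T$ span the $\psi_A$-eigenspace of $U_{J^0}$ in $M_\s$.

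\begin{Lemma}\label{vector}
$W\epsilon_A=\sum_{B\in T}e_B$.
\end{Lemma}
\begin{proof}
By (\ref{factor}) we have $\epsilon_A=\epsilon'\epsilon''$, where $\epsilon'$ and $\epsilon''$ are the idempotents of the restrictions of $\psi_A$ to $U_{\hR\cap P}$ and to $U_{J^0}$. The first restriction is trivial because $\p\cap P=\emptyset$, so $W\epsilon'=W=\sum_{B\in V_J}e_B$. The idempotent $\epsilon''$ fixes the $e_B$ with $B\in T$ and annihilates the others.
\end{proof}

Part 1) of the next lemma also appears in the proof of \cite[8.2]{dg}.

\begin{Lemma}\label{count}
1) $T$ is the $U_{L_2}$-orbit of $A$.\qquad 2) $|\cO_A^J|\geqslant[U:U_\hR]$.
\end{Lemma}
\begin{proof}
1) Let $y\in U_{L_2}$. By (\ref{action}), $A.y$ arises from $A$ by inserting $y_{ir}A_{ij}$ at $(r,j)$, for all $(i,j)\in\p$ and all $r\in\us$ with $j<r<i$. These positions $(r,j)$ make up $J\setminus J^0$, and the corresponding entries $y_{ir}$ can be chosen independently.

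2) As $U_{L_1}$ commutes with $U_{L_2}$, the translates $T.x$ with $x\in U_{L_1}$ are $U_{L_2}$-orbits, hence equal or disjoint. Suppose that $T.x=T$, so that $\pi_J(Ax^t)=A.x^{-1}\in T$. Let $(r,j)\in L_1\setminus\hR$ and put $i=\sigma(j)$. Then $i>\sigma(r)\geqslant r>j$, whence $(i,j)\in\p$ and $(i,r)\in J^0$. Therefore
\[
A_{ij}x_{rj}=(Ax^t)_{ir}=A_{ir}=0.
\]
This shows that the stabilizer of $T$ in $U_{L_1}$ lies in $U_{L_1\cap\hR}$. So there are at least $q^{|L_1\setminus\hR|}$ translates, each with $q^{|J\setminus\hR|}$ elements. By (\ref{positions}) the product of these two numbers is $[U:U_\hR]$.
\end{proof}

We can now prove the theorem of Dipper and Guo \cite[8.17]{dg}; Remark \ref{compare} translates between the two formulations.

\begin{Theorem}\label{main}
Let $\lambda=(n-m,m)$, $\s\in\RStd(\lambda)$ and $J=J(\s)$, and let $A\in V_J$ be a verge.
\begin{enumerate}
\item[1)] $\C\cO_A^J=e_A\C U$. This $\C U$-module is irreducible and isomorphic to $\Ind_{U_\hR}^U\psi_A$.
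\item[2)] $[A]\C U$ has exactly one irreducible submodule whose restriction to $U_\hR$ contains $\psi_A$, namely $[A]\epsilon_A\C U$. It has multiplicity one in $[A]\C U$ and is isomorphic to $\C\cO_A^J$.
\end{enumerate}
Conversely, let $A$ be any completely hook disconnected verge, with support $\p$. Then $A\in V_{J(\s)}$ for some $\s\in\RStd(n-|\p|,|\p|)$, so that 1) and 2) hold for $A$ with $J=J(\s)$.
\end{Theorem}
\begin{proof}
1) Since $A\in T$, Lemmas \ref{vector} and \ref{clifford} give $\C\cO_A^J\subseteq W\epsilon_A\C U$. The latter module is the image of $\epsilon_A\C U\cong\Ind_{U_\hR}^U\psi_A$ under $z\mapsto Wz$. With \ref{count} we obtain
\[
[U:U_\hR]\leqslant\dim\C\cO_A^J\leqslant\dim W\epsilon_A\C U\leqslant\dim\epsilon_A\C U=[U:U_\hR].
\]
Hence $\C\cO_A^J=W\epsilon_A\C U\cong\epsilon_A\C U$. By \ref{clifford} this $\C U$-module is irreducible, even for $U_K$, and so it is generated by $e_A$.

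2) As $\epsilon_A\C U$ is irreducible, $v\epsilon_A\C U\cong\epsilon_A\C U$ for any element $v$ of a $\C U$-module with $v\epsilon_A\neq0$. By \ref{character} this applies to $v=[A]$. It also shows that every irreducible $\C U$-module containing $\psi_A$ is isomorphic to $\C\cO_A^J$. It remains to see that $\C\cO_A^J$ occurs at most once in $[A]\C U$.

A homomorphism $[A]\C U\to M_\s$ is determined by the image $w$ of $[A]$, and $wg=\psi_A(g)w$ for all $g\in U_\cR$ by \ref{character}. Taking $g\in U_{J^0}$ shows that $w$ is a linear combination of the $e_B$ with $B\in T$. By (\ref{positions}), $w$ is fixed by $U_{L_2}$, which permutes these $e_B$ transitively by \ref{count}. So all their coefficients are equal, and $\dim\Hom_{\C U}([A]\C U,M_\s)\leqslant1$, as required.

For the converse take $\us=\pI$. Then $\pJ\cap\us=\emptyset$, and hence $\p\subseteq J(\s)$.
\end{proof}

\begin{Example}
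Let $n=5$, $\us=\{4,5\}$ and $\p=\{(4,1),(5,2)\}$, with $A_{41}=a$ and $A_{52}=b$. The values of $\sigma$ are $4,5,3,4,5$. Thus $\hR\setminus\cR=\{(2,1)\}$, and the positions outside $\hR$ are $(4,2)\in J$ and $(3,1),(3,2)\in L_1$. Displaying rows $4,5$ and columns $1,2,3$ only, we have
\[
T=\left\{\begin{pmatrix}a&*&0\\0&b&0\end{pmatrix}\right\},\qquad
A.U_L=\left\{\begin{pmatrix}a&*&*\\0&b&*\end{pmatrix}\right\}.
\]
The orbit consists of $q^2$ translates of $T$, and $\dim\C\cO_A^J=q^3=[U:U_\hR]$.
\end{Example}

\section{The constituents of $\Res^{GL_n(q)}_UM(\lambda)$}

To pass from \ref{main} to the decomposition of $M(\lambda)$ we need two standard facts. The first is contained in \cite[2.5.6]{guo}, and the second is the orthogonality of supercharacters \cite{andre,yan}. We include proofs, using for the second the description of homomorphisms in \cite[3.1]{mindim}.

\begin{Lemma}\label{standard}
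1) Every $U_L$-orbit on $V_J$ contains a verge.

2) If $A,B\in V_{\Phi^-}$ are verges such that $[A]\C U$ and $[B]\C U$ have a common irreducible constituent, then $A=B$.
\end{Lemma}
\begin{proof}
1) By (\ref{action}) we may add a multiple of a row to a higher row (indices in $\us$), or of a column to a column further right (indices outside $\us$), and then apply $\pi_J$. Use the lowest nonzero entry of the leftmost nonzero column to clear the rest of its column and of its row. Repeat this with the remaining rows and columns. The later steps do not disturb the rows and columns already cleared, so we end with a verge.

2) Write $\pi=\pi_{\Phi^-}$. For $x,y\in U$, equation (\ref{adjoint}) shows that $y^{-1}[A]x^{-1}$ is a nonzero multiple of $[\pi(y^tAx^t)]$, and likewise for $B$. As $\C U$ is semisimple, there is a nonzero homomorphism $[A]\C U\to[B]\C U$, and it is left multiplication by an element of $\C U$. So $\C U[A]\cap[B]\C U\neq0$. Both spaces are spanned by basis elements $[C]$, and therefore $\pi(y^tA)=\pi(Bx^t)$ for some $x,y\in U$.

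Suppose that $A_{ij}\neq B_{ij}$, with $j$ minimal. The hypothesis is symmetric in $A$ and $B$, so we may assume $A_{ij}\neq0$. Then $(y^tA)_{ij}=A_{ij}$, since $A$ has no other nonzero entry in column $j$. Moreover $B_{ir}=A_{ir}=0$ for $r<j$, so $(Bx^t)_{ij}=B_{ij}$. This is a contradiction.
\end{proof}

We recover the consequences drawn in \cite[8.18]{dg}.

\begin{Cons}
Let $\lambda=(n-m,m)$ and $\s\in\RStd(\lambda)$.
\begin{enumerate}
\item[1)] Let $\ft$ be a row standard tableau for any two part composition of $n$, and let $A\in V_{J(\s)}$ and $B\in V_{J(\ft)}$ be verges. Then $\C\cO_A^{J(\s)}\cong\C\cO_B^{J(\ft)}$ as $\C U$-modules if and only if $A=B$.
\item[2)] $M_\s$ is the direct sum of the modules $\C\cO_A^{J(\s)}$ over all verges $A\in V_{J(\s)}$, and is multiplicity free. The number of its constituents of dimension $q^c$ is $\sum_\p(q-1)^{|\p|}$, summed over the supports $\p\subseteq J(\s)$ of verges with $|\Phi^-\setminus\hR|=c$. The range of summation does not depend on $q$.
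\item[3)] Let $A$ run through the completely hook disconnected verges whose support $\p$ has at most $\min(m,n-m)$ elements. Then
\[
\Res^{GL_n(q)}_UM(\lambda)\cong\bigoplus_A\big([A]\epsilon_A\C U\big)^{\oplus k_{\lambda,\p}},
\qquad k_{\lambda,\p}=\binom{n-2|\p|}{m-|\p|}.
\]
\end{enumerate}
\end{Cons}
\begin{proof}
Part 1) follows from \ref{main} and \ref{standard} 2). By \ref{standard} 1) each orbit contains a verge, and by part 1) only one. This gives 2), because $\dim\C\cO_A^{J(\s)}=[U:U_\hR]$ and there are $(q-1)^{|\p|}$ verges with support $\p$. By (\ref{components}), the multiplicity in 3) is the number of $m$-sets $\us$ which contain $\pI$ and avoid $\pJ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andre}
{\scshape C.\,A.\,M. Andr\'e}, ``Basic characters of the unitriangular group'', \emph{J. Algebra}, \textbf{175}, 287--319, (1995).

\bibitem{andrews1}
{\scshape S. Andrews}, ``The unipotent modules of $GL_n(\F_q)$ via tableaux'', \emph{J. Algebraic Combin.}, \textbf{47}, 1--15, (2018).

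\bibitem{andrews2}
{\scshape S. Andrews}, ``An explicit basis for the unipotent Specht modules of $GL_n(\F_q)$'', arXiv:2611.10813, (2026).

\bibitem{bdjl}
{\scshape M. Brandt, R. Dipper, G. James and S. Lyle}, ``Rank polynomials'', \emph{Proc. London Math. Soc.} (3), \textbf{98}, 1--18, (2009).

\bibitem{dg}
{\scshape R. Dipper and Q. Guo}, ``$U_n(q)$ acting on flags and supercharacters'', arXiv:1412.3376, (2014).

\bibitem{mindim}
{\scshape R. Dipper and Q. Guo}, ``Irreducible constituents of minimal degree in supercharacters of the finite unitriangular groups'', \emph{J. Pure Appl. Algebra}, \textbf{219}, 2559--2580, (2015); arXiv:1311.7294.

\bibitem{dj}
{\scshape R. Dipper and G. James}, ``On Specht modules for general linear groups'', \emph{J. Algebra}, \textbf{275}, 106--142, (2004).

\bibitem{guo}
{\scshape Q. Guo}, ``On the $U$-module structure of the unipotent Specht modules of finite general linear groups'', \emph{J. Algebra}, DOI: 10.1016/j.jalgebra.2016.02.015; arXiv:1304.4370. Results are numbered as quoted in \cite{dg}.

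\bibitem{james}
{\scshape G. James}, ``Representations of general linear groups'', \emph{LMS Lecture Note Series}, \textbf{94}, Cambridge University Press, (1984).

\bibitem{marberg}
{\scshape E. Marberg}, ``Combinatorial methods of character enumeration for the unitriangular group'', arXiv:1012.2341, (2010).

\bibitem{panov}
{\scshape A.\,N. Panov}, ``Involutions in $S_n$ and associated coadjoint orbits'', arXiv:0801.3022, (2008).

\bibitem{yan}
{\scshape N. Yan}, ``Representations of finite unipotent linear groups by the method of clusters'', arXiv:1004.2674, (2010).

\end{thebibliography}
\end{document}
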